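\documentclass[onecolumn,aps,pra,10pt]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The exact limit of transmittance growth in a smeared gas of identical particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ratajczak's smeared gas model predicts that wave function spreading can raise the transmittance of a closed cloud of optical depth $\tau$ from $e^{-\tau}$ to at most $\exp(e^{-\tau}-1)$. That limit assumes independent particles and replaces groups of them with single artificial absorbers. We remove both simplifications. For identical, weakly absorbing particles released from orthogonal wave packets, we prove that the exact limit is $\Phi(\tau)=\max\{1/(1+\tau),\,e^{-\tau}I_0(\tau)\}$, where $I_0$ is the modified Bessel function. The bound holds at all times, with an explicit error term, for any packet shapes, occupation numbers and entangled internal states. It is below the earlier limit for every $\tau>0$, and for an opaque cloud it tends to zero instead of 36.8\%. For a detector covering $M$ cells of the cloud, the exact limit is $\Phi(\tau/M)^M$. Freely spreading Bose clouds approach these values arbitrarily closely. The most transparent configuration changes abruptly, from many interfering packets to just two, at $\tau/M\approx3.5$. The proof rests on a sharp inequality for quadratic forms in random phases.
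\end{abstract}
\maketitle

\section{Introduction}
According to the Beer-Lambert law, a cloud of optical depth $\tau$ has transmittance $TR_{cl}=e^{-\tau}$. The smeared gas model \cite{Rat20,Rat21} asks how this changes when the wave functions of the absorbers become wider than the detector. The main result of \cite{Rat21} is that the transmittance of a closed cloud may grow, but only up to
\begin{equation}
TR_{limit}=e^{TR_{cl}-1}~. \label{old}
\end{equation}
The derivation treats the particles as independent. For a dense cloud, it also merges all particles in a detector-sized cell into one artificial particle. However, spreading packets overlap, and identical particles in overlapping packets are correlated by exchange symmetry.

Clustering of absorbers is known to increase transmittance \cite{Kostinski,Vynck}. Counting statistics of expanding Bose clouds have been calculated \cite{Braungardt} and measured \cite{Herce} for particular states. Two special cases matter here. Many equal sources produce thermal statistics \cite{Cushen,Robbio}, which gives the transmittance $1/(1+\tau)$. Two equal condensates interfere with a random phase \cite{Castin}, which gives $e^{-\tau}I_0(\tau)$. The same two distributions are used as benchmarks for severe radio fading \cite{Frolik}. These examples do not tell us how transparent a general cloud can be. For $N$ bosons in separate packets, the permanent bound of \cite{ENO} gives $TR\le(1-\tau^2/20N^2)^N$, which tends to 1 for large clouds.

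This paper shows that no cloud of weak absorbers does better than the better of the two examples. Define
\begin{equation}
\Phi(b)=\max\left\{\frac1{1+b},\,f(b)\right\},\qquad f(b)=e^{-b}I_0(b)~. \label{Phi}
\end{equation}
We prove that $\Phi(\tau)$ is the exact limit that replaces Eq.~(\ref{old}), and we find its exact dependence on the detector size. First, we reduce the many-particle problem to waves with random phases. Next, we examine a single packet and then the whole cloud. Finally, we construct closed systems that reach the limit.

The mathematical core is Result 2 below, which to our knowledge is new. Its closest relatives are sharp Khinchin inequalities, where a Gaussian and a two-term extremizer also compete. Haagerup \cite{Haagerup} found this competition for random signs, and \cite{Konig,RTW} treat random phases. Those results concern moments of a single sum, whereas we need the Laplace transform of a quadratic form of any rank. We borrow from Ball's work on cube sections \cite{Ball} the plan of using the Brascamp-Lieb inequality for small coordinates and treating a large coordinate separately. Comparing integrals through their level sets follows Nazarov and Podkorytov \cite{NP}.

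\section{Assumptions}
The gas consists of identical, non-interacting bosons or fermions with $m$ internal states ($m=1$ for spinless particles). They occupy $N$ orthonormal spatial packets $\psi_1,\dots,\psi_N$, with exactly $n_j\ge1$ particles in packet $j$. Packets prepared in disjoint regions are an example. The state $\hat\varrho$ is otherwise arbitrary. It may be mixed, and the internal states may be entangled within and between packets.

The packets evolve under any common one-particle Hamiltonian that acts on position only, in any number of dimensions. They therefore stay orthonormal and keep their occupations. Everything below refers to an arbitrary fixed moment of this evolution.

We adopt the absorption rule of \cite{Rat21}. Let $\chi$ be the indicator function of the visibility tunnel, the region between the light source and the detector. Each particle in the tunnel removes a photon with probability $g$, where $0<g\le1$. Thus
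\begin{equation}
TR=\Big\langle\prod_{a}\big(1-g\chi(\hat x_a)\big)\Big\rangle~, \label{TR}
\end{equation}
where $a$ runs over all particles. In a product state, this is the product formula of \cite{Rat21}. Product states determine an operator uniquely, so Eq.~(\ref{TR}) is the only extension of that formula that is linear in the state. As in \cite{Rat21}, diffraction and collective scattering are neglected.

\subsection{The absorption coefficient and the optical depth}
We keep all individual particles, so $g$ is the cross-section $\sigma$ of one particle divided by the detector area. The assumption $\sigma\ll r^2$ of \cite{Rat21}, with $r$ the detector radius, means $g\ll1$. We introduce two $N\times N$ matrices and the optical depth:
\begin{equation}
A_{jk}=g\int\chi\,\overline{\psi_j}\,\psi_k\,dx,\qquad
B_{jk}=\sqrt{n_jn_k}\,A_{jk},\qquad
\tau=\tr B=\sum_jn_jA_{jj}~.
\end{equation}
Here $\tau$ is $g$ times the mean number of particles in the tunnel, as in the classic theory. We assume $\tau>0$. Orthonormality gives $0\le A\le g$ as a matrix inequality. With $n_{max}=\max_jn_j$, it follows that
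\begin{equation}
A^2\le gA,\qquad \tr A\le\tau,\qquad \|B\|\le\min\{\tau,\,g\,n_{max}\}~. \label{basic}
\end{equation}
All our error terms are bounded by one number,
\begin{equation}
\varepsilon=2(m+1)\sqrt{g\tau}~,
\end{equation}
which does not depend on the size of the cloud. For example, $\varepsilon\approx10^{-5}$ for $m=1$, $\tau=1$, $\sigma=10^{-20}\,\mathrm{m}^2$ and a detector area of $10^{-9}\,\mathrm{m}^2$.

\section{Identical particles as waves with random phases}
Let $\zeta=(\zeta_1,\dots,\zeta_N)$ have independent entries, each uniform on the unit circle, and let $\E$ denote an average. We define
\begin{equation}
Z(B)=\E\,e^{-\zeta^\dagger B\zeta}~.
\end{equation}
Describing number states by random phases is a familiar idea \cite{Castin}. We need a version with an error that is uniform over all our clouds.

\medskip\noindent\textbf{Result 1.} \textit{For fermions, $|TR-e^{-\tau}|\le\varepsilon$. For bosons, there is a random positive semidefinite matrix $C$ with unit diagonal such that}
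\begin{equation}
\big|TR-\E\,Z(B\circ C)\big|\le\varepsilon~, \label{reduction}
\end{equation}
\textit{where $\circ$ is the entrywise product. For $m=1$, $Z(B\circ C)=Z(B)$.}
\medskip

To prove it, we may assume $g\tau\le1$, since otherwise $\varepsilon>1$. Diagonalize $A\otimes1_m$. Let $\lambda_i\in[0,g]$ be its $Nm$ eigenvalues, and let $k_i$ be the random particle numbers in its eigenmodes. The state lives in the span of these modes, so $TR=\E\prod_i(1-\lambda_i)^{k_i}$. The variable $X=\sum_i\lambda_ik_i$ is the value of the observable
\begin{equation}
\hat X=\sum_{j,k}A_{jk}\hat E_{jk},\qquad \hat E_{jk}=\sum_{\nu=1}^m\hat a^\dagger_{j\nu}\hat a_{k\nu}~.
\end{equation}
Terms with $j\ne k$ change the packet occupations, so $\E X=\tau$. Replacing the factors $1-\lambda_i$ by $e^{-\lambda_i}$ one at a time gives
\begin{equation}
0\le\E e^{-X}-TR\le\tfrac12\E\sum_ik_i\lambda_i^2\le\tfrac12g\tau~. \label{err1}
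\end{equation}

\subsection{Fermions}
By linearity it is enough to consider a pure state $\Psi$. The vectors $\hat E_{jk}\Psi$ with $j\ne k$ have different occupations, so they are orthogonal. Each has norm at most $m$. Hence $\E(X-\tau)^2\le m^2\tr A^2\le m^2g\tau$. Together with Eq.~(\ref{err1}), this gives $|TR-e^{-\tau}|\le g\tau/2+m\sqrt{g\tau}\le\varepsilon$.

\subsection{Bosons}
Let $\alpha=(\alpha_1,\dots,\alpha_N)$, with $\alpha_j\in\mathbb C^m$, be a random vector with the Husimi density $\pi^{-Nm}\langle\alpha|\hat\varrho|\alpha\rangle$, where $|\alpha\rangle$ is a coherent state. We evaluate the variable
\begin{equation}
W=\sum_{j,k}A_{jk}\,\alpha_j^\dagger\alpha_k-m\tr A
\end{equation}
in two bases.

In the eigenmode basis, $W=\sum_i\lambda_i(|\beta_i|^2-1)$, where $\beta_i$ are the rotated amplitudes. Integrating over their phases leaves only the diagonal of $\hat\varrho$ in the number basis. So the $|\beta_i|^2$ can be generated by first drawing the $k_i$ and then drawing independent Gamma variables with shapes $k_i+1$. A Gamma variable has mean and variance equal to its shape. On this common probability space, Eq.~(\ref{basic}) gives
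\begin{equation}
\E(W-X)^2=\E\sum_i\lambda_i^2(k_i+1)\le(m+1)g\tau~. \label{err2}
\end{equation}

In the packet basis, write $\alpha_j=\sqrt{R_j}\,\xi_j$ with unit vectors $\xi_j$. For a pure state, $\langle\alpha|\Psi\rangle$ is $e^{-|\alpha|^2/2}$ times a polynomial that is homogeneous of degree $n_j$ in $\overline{\alpha_j}$. Consequently, also for mixtures, the $R_j$ are Gamma variables with shapes $n_j+m$, independent of each other and of all the $\xi_k$. Moreover, the joint law of the $\xi_j$ does not change under $\xi_j\to\zeta_j\xi_j$. Put $C_{jk}=\xi_j^\dagger\xi_k$ and $X_0=\sum_{j,k}B_{jk}C_{jk}\ge0$. By phase invariance, $\E e^{-X_0}=\E Z(B\circ C)$. Also,
\begin{equation}
W-X_0=\sum_jA_{jj}(R_j-n_j-m)+\sum_{j\ne k}A_{jk}\big(\sqrt{R_jR_k}-\sqrt{n_jn_k}\big)C_{jk}~.
\end{equation}
The terms of the first sum are independent and centered. Those of the second carry distinct phase factors $\overline{\zeta_j}\zeta_k$. Thus all terms are orthogonal in mean square.

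Log-convexity of the Gamma function gives $\Gamma(x+\frac12)/\Gamma(x)\ge\sqrt{x-1/2}$, so $\E\sqrt{R_j}\ge\sqrt{n_j}$. For $j\ne k$ we get
\begin{equation}
\E\big(\sqrt{R_jR_k}-\sqrt{n_jn_k}\big)^2\le(n_j+m)(n_k+m)-n_jn_k\le\tfrac12(m+1)^2(n_j+n_k)~.
\end{equation}
The variance of $R_j$ is at most $(m+1)^2n_j$, and $|C_{jk}|\le1$. Therefore
\begin{equation}
\E(W-X_0)^2\le(m+1)^2\sum_jn_j(A^2)_{jj}\le(m+1)^2g\tau~. \label{err3}
\end{equation}

The function $e^{-\max(x,0)}$ has Lipschitz constant 1. We apply it to $X$, $W$ and $X_0$. By Eqs.~(\ref{err1}), (\ref{err2}) and (\ref{err3}), the left side of Eq.~(\ref{reduction}) is at most
\[
\big(\tfrac12+\sqrt{m+1}+m+1\big)\sqrt{g\tau}\le\varepsilon~.
\]
For $m=1$ the $\xi_j$ are phases, and they can be absorbed into $\zeta$. This proves Result 1.

\section{A single packet transmittance}
From here on, $b>0$ is fixed. We use the following standard facts \cite{Watson,AS}. The function $\J(y)=J_0(2\sqrt y)$ satisfies $y\J''+\J'+\J=0$ and
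\begin{equation}
\J(y)=\prod_i(1-y/y_i),\qquad 1.44<y_1<y_2<\dots,\qquad \sum_iy_i^{-1}=1~. \label{product}
\end{equation}
Beyond the first zero, $|\J|<0.403<e^{-0.9}$. For $x>0$ we have $0<I_1(x)<I_0(x)$, so $f$ is decreasing.

Consider one packet that enters a mode of the tunnel with weight $c$. The rest of the cloud enters with weight $1-c$ and intensity $y\ge0$. Averaging over the phase of the single packet gives the transmittance
\begin{equation}
K_c(y)=\E\,e^{-b|\sqrt c\,\zeta_1+\sqrt{(1-c)y}|^2}
=e^{-bc-b(1-c)y}\,I_0\big(2b\sqrt{c(1-c)y}\big)~. \label{K}
\end{equation}
In particular, $K_{1/2}(1)=f(b)$.

We show that a dominant packet brings no advantage. \textit{For every $c\in(1/2,1)$ there is $w\in(0,1]$ such that}
\begin{equation}
K_c(y)\le(1-w)K_{1/2}(y)+wf(b)\qquad\textit{for all }y\ge0~. \label{dominant}
\end{equation}

By Eq.~(\ref{product}), $I_0(b\sqrt y)=\prod_i(1+b^2y/4y_i)$. So $\ln K_{1/2}$ is concave and lies below its tangent at $y=1$:
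\begin{equation}
K_{1/2}(y)\le f(b)\,e^{-\gamma(y-1)},\qquad \gamma=\frac b2\Big(1-\frac{I_1(b)}{I_0(b)}\Big)\in(0,b/2)~.
\end{equation}
Put $\delta=b(c-1/2)$. Since $2\sqrt{c(1-c)}\le1$ and $I_0$ is increasing,
\begin{equation}
K_c(y)\le K_{1/2}(y)\,e^{\delta(y-1)}\le K_{1/2}(y)^{1-\delta/\gamma}f(b)^{\delta/\gamma}~.
\end{equation}
If $\delta\le\gamma$, the inequality of arithmetic and geometric means gives Eq.~(\ref{dominant}) with $w=\delta/\gamma$. In particular, $K_{c_*}\le f(b)$ everywhere for $c_*=1/2+\gamma/b<1$.

For $c>c_*$ we show that $w=1$ works. With $x=2b\sqrt{c(1-c)y}$,
\begin{equation}
K_c(y)=e^{-bc-x^2/(4bc)}I_0(x)~.
\end{equation}
If $x\le2bc_*$, replacing $c$ by $c_*$ at fixed $x$ increases this expression. The result is a value of $K_{c_*}$, so it is at most $f(b)$. If $x>2bc_*$, then $x>b$, and $bc+x^2/(4bc)\ge x$ gives $K_c(y)\le f(x)\le f(b)$. This proves Eq.~(\ref{dominant}).

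\section{The smeared gas transmittance}
We now bound the transmittance of any number of interfering packets.

\medskip\noindent\textbf{Result 2.} \textit{For every $N$, every $b>0$ and every Hermitian $N\times N$ matrix with $0\le B\le b$,}
\begin{equation}
Z(B)\le\Phi(b)^{\tr B/b}~. \label{phases}
\end{equation}

The proof has three parts: an integral inequality, clouds without a dominant packet, and arbitrary clouds.

\subsection{An integral inequality}
Let $F(y)=|\J(y)|e^{-y/b}$. We prove that
\begin{equation}
\frac pb\int_0^\infty F^p\,dy\le\Phi(b)\qquad\text{for all real }p\ge2~. \label{integral}
\end{equation}
At $p=2$, the left side equals $f(b)$ by Weber's second exponential integral \cite{Watson}. We treat the main lobe $y<y_1$ and the tail $y\ge y_1$ separately.

On the main lobe, Eq.~(\ref{product}) gives $\J=e^{-y-\rho(y)}$, where
\begin{equation}
\rho(y)=\sum_{k\ge2}\frac{s_k}ky^k,\qquad s_k=\sum_iy_i^{-k}~.
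\end{equation}
The differential equation for $\J$ implies $ks_k=\sum_{i=1}^{k-1}s_is_{k-i}$ for $k\ge2$. From $s_1=1$ we find $s_2=1/2$, $s_3=1/3$ and $s_4=11/48$. We claim that
\begin{equation}
y\rho'-2\rho\le\rho\rho'~. \label{series}
\end{equation}
Both series start at $y^3$. For $k\ge3$, the coefficient of $y^k$ on the left is $(1-2/k)s_k$. On the right it is
\begin{equation}
\sum_{i=2}^{k-1}\frac{s_is_{k+1-i}}i\ \ge\ s_{k+1}\sum_{i=2}^{k-1}\frac1i\ \ge\ s_k\,\frac{11}{16}\sum_{i=2}^{k-1}\frac1i~.
\end{equation}
Here we used $s_is_l\ge s_{i+l}$ and $s_{k+1}/s_k\ge s_4/s_3$, the latter by the Cauchy-Schwarz inequality. For $k=3$ we have $11/32>1/3$. From $k$ to $k+1$, the last multiplier of $s_k$ gains $11/(16k)$, while $1-2/k$ gains only $2/(k(k+1))$. Eq.~(\ref{series}) follows.

Put $\kappa=1+1/b$ and $u=\kappa y+\rho(y)$. The variable $u$ increases from 0 to $\infty$ along the main lobe, where $F=e^{-u}$. By Eq.~(\ref{series}),
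\begin{equation}
\rho'u\le2\kappa\rho+(\kappa+1)\rho\rho'\le(\kappa+1)\rho u'~.
\end{equation}
Therefore $Q=\rho/u^{\kappa+1}$ is a nonincreasing function of $u$. The main lobe falls short of a pure exponential by the amount
\begin{equation}
D(p)=\frac1{p\kappa}-\int_0^{y_1}F^p\,dy
=p\int_0^\infty\Big(\frac u\kappa-y(u)\Big)e^{-pu}\,du
=\frac{1}{\kappa\,p^{\kappa+1}}\int_0^\infty v^{\kappa+1}Q(v/p)\,e^{-v}\,dv~.
\end{equation}
The last integral does not decrease with $p$, so
\begin{equation}
D(p)\ge(2/p)^{\kappa+1}D(2)>0~. \label{deficit}
\end{equation}

It remains to show that this deficit compensates for the tail. Define
\begin{equation}
\Delta=b\,\Phi(b)-1/\kappa\ge0,\qquad \Lambda=\Delta/2+D(2),\qquad \theta=D(2)/\Lambda\in(0,1]~.
\end{equation}
Then Eq.~(\ref{integral}) is equivalent to
\begin{equation}
\int_{y_1}^\infty F^p\,dy\le\Delta/p+D(p)~. \label{tailgoal}
\end{equation}
At $p=2$ we already know this, and the right side equals $\Lambda$. On the tail, $F\le e^{-0.9-1.44/b}$. Hence
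\begin{equation}
\int_{y_1}^\infty F^p\,dy\le\Lambda\,e^{-(p-2)(0.9+1.44/b)}~.
\end{equation}
For the right side of Eq.~(\ref{tailgoal}), we use Eq.~(\ref{deficit}), the inequality of means and $2/p\ge e^{-(p-2)/2}$:
\begin{equation}
\Delta/p+D(p)\ge\Lambda\big[(1-\theta)(2/p)+\theta(2/p)^{\kappa+1}\big]
\ge\Lambda(2/p)^{1+\kappa\theta}\ge\Lambda\,e^{-(p-2)(1+\kappa\theta)/2}~.
\end{equation}
So it is enough to check that
\begin{equation}
(1+\kappa\theta)/2\le0.9+1.44/b~. \label{check}
\end{equation}

For $b\le9$, the left side is at most $1+0.5/b$, and Eq.~(\ref{check}) holds because $0.94/b>0.1$.

For $b>9$ we bound $\theta$. Eq.~(\ref{product}) gives $\J\le e^{-y}$ on the main lobe and $\J\ge1-y$ on $[0,1]$. The integrand in
\begin{equation}
D(2)=\int_0^\infty\big(e^{-2y}-\J^2\,1_{y<y_1}\big)e^{-2y/b}\,dy
\end{equation}
is thus nonnegative. Dropping the factor $e^{-2y/b}$, we get $D(2)\le1/2-1/3=1/6$. Further,
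\begin{equation}
bf(b)=\frac b\pi\int_0^\pi e^{-b(1-\cos x)}dx\ge\frac b\pi\int_0^\pi e^{-bx^2/2}dx
=\sqrt{\frac b{2\pi}}\,\mathrm{erf}\big(\pi\sqrt{b/2}\big)>1.1~.
\end{equation}
So $\Delta>0.1$ and $\theta<0.8$. The left side of Eq.~(\ref{check}) is then below $0.9+0.4/b$. This completes the proof of Eq.~(\ref{integral}).

\subsection{Clouds without a dominant packet}
We use the Gaussian form of the Brascamp-Lieb inequality, Theorem 1(i) of \cite{CDP}. It concerns centered, jointly Gaussian real vectors $z_1,\dots,z_N$ with covariance matrix $T=(T_{jk})$ in block form. If $T\le\mathrm{diag}(p_1T_{11},\dots,p_NT_{NN})$, then all nonnegative measurable functions $h_j$ satisfy
\begin{equation}
\E\prod_jh_j(z_j)\le\prod_j\big(\E\,h_j(z_j)^{p_j}\big)^{1/p_j}~. \label{BL}
\end{equation}

Let $B=bP$, where $P$ is an orthogonal projection of rank $M$ with all $P_{jj}\le1/2$. Let $z$ be a circular complex Gaussian vector with covariance $B$. Averaging over $z$ gives $\E\,e^{2i\,\mathrm{Re}\,z^\dagger\zeta}=e^{-\zeta^\dagger B\zeta}$. Averaging over the phases first instead, we obtain
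\begin{equation}
Z(B)=\E\prod_j\J(|z_j|^2)~.
\end{equation}
Factors with $P_{jj}=0$ equal 1 and can be omitted. We regard the other $z_j$ as vectors in $\mathbb R^2$ and set $p_j=1/P_{jj}\ge2$. The covariance condition of Eq.~(\ref{BL}) becomes $bP\le b$, which is true. Each $|z_j|^2$ is exponentially distributed with mean $b/p_j$. So $\E|\J(|z_j|^2)|^{p_j}$ is the left side of Eq.~(\ref{integral}) at $p=p_j$. Since $\sum_j1/p_j=M$,
\begin{equation}
Z(bP)\le\Phi(b)^M~. \label{projection}
\end{equation}

\subsection{Dense or inhomogeneous clouds}
We extend Eq.~(\ref{projection}) to all projections by induction on the rank $M$, at fixed $N$. The case $M=0$ is trivial. Projections of rank $M$ form a compact set, so we may choose one, $P$, that maximizes $Z(bP)$. If all $P_{jj}\le1/2$, we are done. Otherwise, relabel the packets so that $c=P_{11}>1/2$.

Let $e_1$ be the first basis vector. Then $e=Pe_1/\sqrt c$ is a unit vector in the range of $P$, and $P'=P-ee^\dagger$ is a projection of rank $M-1$. It satisfies $P'e_1=P'e=0$, so $\zeta^\dagger P'\zeta$ does not depend on $\zeta_1$. If $c=1$, then $Z(bP)=e^{-b}Z(bP')\le\Phi(b)^M$.

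If $c<1$, write $e=\sqrt c\,e_1+\sqrt{1-c}\,v$ with a unit vector $v\perp e_1$. Then $P'v=0$, so
\begin{equation}
\widetilde P=P'+\tfrac12(e_1+v)(e_1+v)^\dagger
\end{equation}
is another projection of rank $M$. We average over $\zeta_1$ and apply Eq.~(\ref{dominant}):
\begin{equation}
Z(bP)=\E\big[K_c(|v^\dagger\zeta|^2)\,e^{-b\zeta^\dagger P'\zeta}\big]
\le(1-w)Z(b\widetilde P)+wf(b)Z(bP')
\le(1-w)Z(bP)+w\,\Phi(b)^M~.
\end{equation}
The last step uses the maximality of $P$ and the induction hypothesis. Since $w>0$, Eq.~(\ref{projection}) follows.

Finally, let $B/b$ have eigenvalues $1\ge\mu_1\ge\dots\ge\mu_N\ge0$. Put $\mu_0=1$ and $\mu_{N+1}=0$, and let $P_k$ project onto the first $k$ eigenvectors. Then $B=\sum_{k=0}^N(\mu_k-\mu_{k+1})\,bP_k$ is a convex combination. H\"older's inequality gives
\begin{equation}
Z(B)\le\prod_kZ(bP_k)^{\mu_k-\mu_{k+1}}\le\Phi(b)^{\sum_kk(\mu_k-\mu_{k+1})}=\Phi(b)^{\tr B/b}~.
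\end{equation}
This proves Result 2.

\medskip
We return to the gas. Suppose $0\le B\le b$. By the Schur product theorem, both $B\circ C$ and $b-B\circ C=(b-B)\circ C$ are positive semidefinite. Also, $\tr(B\circ C)=\tau$. So Result 2 applies to every realization of $C$, while Jensen's inequality gives $Z(B\circ C)\ge e^{-\tau}$. Combining this with Result 1 and Eq.~(\ref{basic}), we obtain the main bound.

\medskip\noindent\textbf{Result 3.} \textit{Every cloud that satisfies our assumptions obeys, at every moment,}
\begin{equation}
e^{-\tau}-\varepsilon\ \le\ TR\ \le\ \Phi(\tau/M)^M+\varepsilon \label{main}
\end{equation}
\textit{for $M=1$, and also for every real $M>0$ with $g\,n_{max}\le\tau/M$.}

\section{Scope of applicability}
Eq.~(\ref{main}) is informative when $g\tau\ll1$, and it becomes exact as $g\to0$. We make no claim of sharpness for $g$ of order one. If the occupations or the packets are random, the bound applies to each realization before averaging.

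\subsection{Classic system}
In an ordinary dilute gas, each particle has its own packet, so $n_{max}=1$ and we may take $M=\tau/g$. For small $g$, the upper limit in Eq.~(\ref{main}) is then $(1+g)^{-\tau/g}+\varepsilon\le e^{-\tau(1-g/2)}+\varepsilon$. Such a gas follows the Beer-Lambert law however far its packets spread. The same holds for fermions, by Result 1. At fixed $\tau$, appreciable growth requires packets that hold of the order of $1/g$ bosons or more.

\subsection{Open system}
Result 3 does not assume that the cloud is closed. In an open system, $\tau$ is simply the current optical depth. Since $\Phi(\tau)<1$ for $\tau>0$, the transmittance of weak absorbers approaches 100\% only when the tunnel empties.

\subsection{Closed system}
We take the periodic cloud of \cite{Rat21}. Space is divided into cells of width $d$, and each cell holds a translate of the same packet, initially confined to that cell. We put $n$ spinless bosons in each packet. To close the system, we use a ring of $N$ cells and length $L=Nd$. Any other coordinates carry a wave function that is common to all particles and lies inside the tunnel. The tunnel covers $M$ adjacent cells. The geometry of \cite{Rat21} is $M=1$ and $d=2r$.

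The density remains periodic during free spreading, with $n$ particles per cell. So $\tau=gnM$ is constant in time, and Result 3 applies with this $M$. We keep $b=\tau/M=gn$ fixed and let $n\to\infty$, so that $g\to0$ and $\varepsilon\to0$. The initial transmittance $(1-g)^{nM}$ tends to $TR_{cl}$.

\subsubsection{The limit is reached by free spreading}
Take $N=qM$ with $q$ even, and let $\mu$ be the particle mass. We use the fractional Talbot effect \cite{Berry}. At the time $t=\mu L^2/(2\pi\hbar q)$, free evolution multiplies the $k$th Fourier mode of the ring by $e^{-i\pi k^2/q}$. This factor has period $q$ in $k$, so
\begin{equation}
e^{-i\pi k^2/q}=\sum_{l=0}^{q-1}u_l\,e^{-2\pi ikl/q},\qquad
u_l=\frac1q\sum_{k=0}^{q-1}e^{-i\pi k^2/q+2\pi ikl/q}=e^{i\pi l^2/q}u_0~.
\end{equation}
Parseval's identity gives $|u_l|^2=1/q$. Thus every packet, whatever its shape, becomes a superposition of $q$ equally weighted copies spaced by $Md$. Exactly one copy lies in the tunnel.

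Each of the $M$ tunnel cells therefore receives copies from its own group of $q$ packets. The phases of the $u_l$ can be absorbed into $\zeta$, and Result 1 gives
\begin{equation}
\lim_{n\to\infty}TR=Z(B)=\Big(\E\,e^{-b|\zeta_1+\dots+\zeta_q|^2/q}\Big)^M~.
\end{equation}
For $q=2$ this equals $f(b)^M$. For $q\to\infty$ it tends to $(1+b)^{-M}$ by the central limit theorem. Both branches of $\Phi$ are reached, so the upper bound of Result 3 cannot be lowered for any $\tau>0$ or any integer $M\ge1$.

\subsubsection{Transmittance growth limit in a closed system}
We conclude that \textit{the exact limit of transmittance growth for weak absorbers is}
\begin{equation}
TR_{max}=\left[\max\left\{\frac1{1+\tau/M},\ e^{-\tau/M}I_0(\tau/M)\right\}\right]^M~. \label{limit}
\end{equation}

The two branches cross exactly once. Indeed, $f(b)-1/(1+b)$ is the Laplace transform of the difference between two densities: $1/(\pi\sqrt{x(2-x)})$ on $(0,2)$, and $e^{-x}$ on $(0,\infty)$. The logarithm of their ratio is convex on $(0,2)$, so the difference changes sign at most three times, including once at $x=2$. By Descartes' rule of signs for Laplace transforms \cite{PS}, the transform has at most three zeros in $b>-1$, counted with multiplicity. It behaves as $-b^2/4$ near $b=0$ and is positive for large $b$. This leaves exactly one positive zero $b_c$. Tabulated values \cite{AS} give $f(3.4)=0.2264<1/4.4$ and $f(3.5)=0.2228>1/4.5$, so $3.4<b_c<3.5$.

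For $\tau/M<b_c$, the limit is approached by overlapping many packets. For $\tau/M>b_c$, it is reached by overlapping them in pairs.

For $M=1$, Eq.~(\ref{limit}) is strictly below Eq.~(\ref{old}) at every $\tau>0$. On the first branch, this follows from $\ln(1+\tau)>1-e^{-\tau}$. On the second, $f(\tau)<1/4<e^{-1}$. Table~\ref{tab} compares the two limits. For an opaque cloud, Eq.~(\ref{old}) levels off at 36.8\%, whereas the exact limit decays as $(2\pi\tau)^{-1/2}$.

\begin{table}[h]
\caption{Limits of transmittance growth for a detector covering one cell.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\tau$ & $TR_{cl}$ & Earlier limit, Eq.~(\ref{old}) & Exact limit, Eq.~(\ref{limit})\\
\hline
1.204 & 30.0\% & 49.7\% & 45.4\%\\
3 & 5.0\% & 38.7\% & 25.0\%\\
10 & $<0.01$\% & 36.8\% & 12.8\%\\
100 & $<0.01$\% & 36.8\% & 4.0\%
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Detector size}
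Widening the detector for a given cloud increases $M$ and decreases $g$, at fixed $\tau$. Once $M\ge\tau/b_c$, the limit is $(1+\tau/M)^{-M}$. It decreases to the Beer-Lambert value, with a relative excess of $\tau^2/(2M)$ to leading order. So the possible growth is governed by the number of cells that the detector covers.

\section{Distinguishability of QM interpretations}
Ref.~\cite{Rat21} proposes transmittance growth in a closed system as a test against the pilot-wave interpretation. The growth derived here cannot serve that purpose. Eq.~(\ref{TR}) is the $|\Psi|^2$ average of a function of particle positions. Pilot-wave particles in quantum equilibrium have the distribution $|\Psi|^2$ at all times \cite{Bohm}. With the same absorption rule, they give the same transmittance, including the limit in Eq.~(\ref{limit}). The growth comes from the clustering of bosons, which both descriptions contain.

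\section{Summary}
We found the exact limit of transmittance growth in the smeared gas model, for identical weak absorbers released from orthogonal packets. It is $\max\{1/(1+\tau),e^{-\tau}I_0(\tau)\}$ for a detector covering one cell, and Eq.~(\ref{limit}) gives it for any number of cells. The bound holds for arbitrary packet shapes, occupations and internal entanglement, with an error of at most $2(m+1)\sqrt{g\tau}$. Free spreading in a closed system reaches it as $g\to0$.

The result also restricts the astronomical use of the model suggested in \cite{Rat21}. Under our assumptions, spreading does not hide fermions or a nondegenerate gas from absorption measurements. A strongly degenerate Bose cloud can be much more transparent than the Beer-Lambert law predicts, but its transmittance still tends to zero as its optical depth grows.

\section{Data availability}
This work is analytical. No experiments or simulations were performed, and the quoted numbers follow from the formulas and standard tables.

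\begin{thebibliography}{99}
\bibitem{Rat20} J. M. Ratajczak, On optical transmittance of ultra diluted gas, arXiv:2008.04413.
\bibitem{Rat21} J. M. Ratajczak, Ultra-diluted gas transmittance revisited, arXiv:2105.05057.
\bibitem{Kostinski} A. B. Kostinski, On the extinction of radiation by a homogeneous but spatially correlated random medium, J. Opt. Soc. Am. A \textbf{18}, 1929 (2001).
\bibitem{Vynck} K. Vynck \textit{et al.}, Light in correlated disordered media, arXiv:2106.13892.
\bibitem{Braungardt} S. Braungardt, M. Rodr\'iguez, A. Sen(De), U. Sen, and M. Lewenstein, Atom counting in expanding ultracold clouds, arXiv:1103.1868.
\bibitem{Herce} G. Herc\'e \textit{et al.}, Full counting statistics of interacting lattice gases after an expansion: The role of the condensate depletion in the many-body coherence, arXiv:2207.14070.
\bibitem{Cushen} C. D. Cushen and R. L. Hudson, A quantum-mechanical central limit theorem, J. Appl. Probab. \textbf{8}, 454 (1971).
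\bibitem{Robbio} M. Robbio, M. G. Jabbour, L. Novo, and N. J. Cerf, A central limit theorem for partially distinguishable bosons, arXiv:2404.11518.
\bibitem{Castin} Y. Castin and J. Dalibard, Relative phase of two Bose-Einstein condensates, Phys. Rev. A \textbf{55}, 4330 (1997).
\bibitem{Frolik} J. Frolik, A case for considering hyper-Rayleigh fading channels, IEEE Trans. Wireless Commun. \textbf{6}, 1235 (2007).
\bibitem{ENO} F. Ebrahimnejad, A. Nagda, and S. Oveis Gharan, On approximability of the permanent of PSD matrices, arXiv:2404.10959, Lemma 1.3.
\bibitem{Haagerup} U. Haagerup, The best constants in the Khintchine inequality, Studia Math. \textbf{70}, 231 (1981).
\bibitem{Konig} H. K\"onig, On the best constants in the Khintchine inequality for Steinhaus variables, Israel J. Math. \textbf{203}, 23 (2014).
\bibitem{RTW} M. Rapaport, T. Tkocz, and I. Wu, Negative moments of Steinhaus sums, preprint.
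\bibitem{Ball} K. Ball, Volumes of sections of cubes and related problems, Lecture Notes in Math. \textbf{1376}, 251 (1989).
\bibitem{NP} F. L. Nazarov and A. N. Podkorytov, Ball, Haagerup, and distribution functions, Oper. Theory Adv. Appl. \textbf{113}, 247 (2000).
\bibitem{Watson} G. N. Watson, \textit{A Treatise on the Theory of Bessel Functions}, 2nd ed. (Cambridge University Press, 1944), Secs. 13.31 and 15.41.
\bibitem{AS} M. Abramowitz and I. A. Stegun, \textit{Handbook of Mathematical Functions} (National Bureau of Standards, 1964), Chap. 9.
\bibitem{CDP} W.-K. Chen, N. Dafnis, and G. Paouris, Improved H\"older and reverse H\"older inequalities for Gaussian random vectors, Adv. Math. \textbf{280}, 643 (2015), arXiv:1306.2410.
\bibitem{Berry} M. V. Berry and S. Klein, Integer, fractional and fractal Talbot effects, J. Mod. Opt. \textbf{43}, 2139 (1996).
\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \textit{Problems and Theorems in Analysis II} (Springer, 1976), Part V, Chap. 1.
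\bibitem{Bohm} D. Bohm, A suggested interpretation of the quantum theory in terms of ``hidden'' variables. I, Phys. Rev. \textbf{85}, 166 (1952).
\end{thebibliography}

\end{document}
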